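# A route to extreme events in excitable networks of arbitrary size and topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations, coupled FitzHugh–Nagumo units with mismatched parameters pass from small oscillations through period doubling and a crisis to extreme events. We prove that such a route exists for every number $n\ge2$ of units, every connected undirected topology, and every mismatch of the recovery parameter, in a regime of slow recovery and strong coupling. The return map converges to $u\mapsto\mu+\rho(u-1-\ln u)$, where $\rho$ does not depend on the network. Before the crisis, events do not recur. Beyond it, almost every trajectory in a trapping region has infinitely many events, separated by long quiet intervals. Near the crisis, the waiting time for the first event is exponentially distributed, with a square-root law for the rate. The critical coupling is given by a quadratic form in the pseudoinverse of the network Laplacian.

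## I. Introduction

Rogue waves, algal blooms, and epileptic seizures are studied both for their statistics and for the dynamics that produces them [1,2]. Following Refs. [3,4], we call an excursion of an observable an extreme event if it is unusually large, rare, and recurrent.

Several mechanisms for such events are known, among them crises, intermittency, and bubbling [2]. In three-dimensional slow–fast models, period doubling of small oscillations and the onset of spikes at a repelling slow manifold have been studied, largely numerically [5–8]. Chaos has been proved for bursters and for the forced van der Pol oscillator [9,10]. Canards and mixed-mode oscillations have been analyzed for pairs of FitzHugh–Nagumo units [11,12].

For mismatched FitzHugh–Nagumo units, Karnatak et al. [4] found numerically that extreme events appear at an interior crisis after a period-doubling cascade. The events persist in completely coupled networks of up to 2001 units. Hechler et al. [13] recently computed the coupling threshold for many other topologies. They found deviations from proportionality to the inverse algebraic connectivity and named parameter mismatch as a possible cause. To our knowledge, the route has not been proved for any of these networks, and no formula for the threshold has been derived.

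Here we give a proof and such a formula for all connected networks. The results are asymptotic. They concern the equations of Ref. [4] in a limit of slow recovery and strong coupling, and do not cover the parameter values simulated there. Our tools are Fenichel's theory [14] and the method of forward and backward half orbits from canard theory [15,16].

In Sec. II we introduce the model. In Sec. III we reduce it to a map, from which we obtain the route to extreme events in Sec. IV. Section V treats size and topology, and Sec. VI concludes. The estimates are collected in the appendices.

## II. Model systems

We consider $n\ge2$ units,

$$
\dot x_i=f(x_i)-y_i+K\sum_jA_{ij}(x_j-x_i),\qquad \dot y_i=b_ix_i-cy_i, \tag{1}
$$

with $f(x)=x(a-x)(x-1)$. The weights $A_{ij}=A_{ji}\ge0$ define a connected graph with Laplacian $L$ and pseudoinverse $L^+$. Brackets $\langle\cdot\rangle$ denote averages over the units, and products of vectors are componentwise. We write

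$$
b_i=\varepsilon\beta_i,\qquad \langle\beta\rangle=1,\qquad c=\varepsilon\gamma,\qquad 0<\gamma<3/2 .
$$

The $\beta_i$ are positive and not all equal. The network will enter through two numbers,

$$
m=\langle\beta\phi\rangle>0,\qquad \Theta=\langle\beta(\phi-m)^2\rangle>0,\qquad\text{where }\phi=L^+\beta. \tag{2}
$$

The observable is $x=\langle x_i\rangle$, and $y=\langle y_i\rangle$. A *loop* is the piece of an orbit between two upward crossings of $x=0$. Its *height* $s$ is the value of $y$ at the downward crossing. With the threshold of Ref. [4], a loop is an *event* if $x$ exceeds $0.4$ on it.

For $\varepsilon\to0$ and $a=O(\varepsilon)$, a single unit with $b=\varepsilon$ moves slowly along the curve $y=f_0(x):=x^2-x^3$. In the time $\tau=\varepsilon t$,

$$
\frac{dx}{d\tau}=V(x):=\frac{1-\gamma x(1-x)}{2-3x}.
$$

Let $x_-(s)<0<x_+(s)<2/3$ solve $f_0=s$. The singular loop of height $s<4/27$ climbs the repelling branch from the origin to $x_+(s)$, jumps to $x_-(s)$, and descends to the origin. The durations and the slow divergence integrals of its two slow parts are

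$$
T_\pm(s)=\Big|\int_0^{x_\pm(s)}\frac{dx}{V}\Big|,\qquad I_\pm(s)=\int_0^{x_\pm(s)}\frac{f_0'}{V}\,dx .
$$

We also need a variable $z$ with $dz/d\tau=y-\gamma z$. One singular loop maps $z$ to $r(s)z+S(s)$, where $r=e^{-\gamma(T_++T_-)}$. Let $S_-(s)$ be the part of $S(s)$ collected during the descent. It increases with $s$.

We fix a height $s_0>0$ such that

$$
I_-(s_0)>I_+(s_0),\qquad \rho:=r(s_0)>e^{-1/2},\qquad s_0<\gamma S_-(0.09). \tag{3}
$$

Every sufficiently small $s_0$ qualifies. For the first condition, note that $I_\pm'=1/V(x_\pm)$ and $V'(0)=(3-2\gamma)/4>0$.

Put $z_*=S(s_0)/(1-\rho)$. Since $\gamma z_*$ is a weighted average of $y$ over the loop, $\gamma z_*<s_0$. Raising a loop inserts extra time at its top, so

$$
B(s,z):=r'(s)z+S'(s)=(T_+'+T_-')\,e^{-\gamma T_-}\,(s-\gamma z_{\rm top}),
$$

where $z_{\rm top}$ is the value of $z$ at the jump. This is positive whenever $\gamma z<s$. We set $\sigma=B(s_0,z_*)V(x_+(s_0))/\rho>0$.

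Finally, let $a_0(\varepsilon)=O(\varepsilon)$ be the value of $a$ at which the single unit has a canard cycle of height $1/7$ (Appendix A). We choose

$$
a=a_0-\varepsilon\,e^{-I_+(s_0)/2\varepsilon}. \tag{4}
$$

This choice is the same for all networks. The control parameter is $K$.

Unless stated otherwise, limits refer to $\varepsilon\to0$ with all other data fixed. The letter $C$ denotes positive constants, and $\tilde O(X)$ means $O(X\varepsilon^{-N})$ for some fixed $N$.

## III. Return map

### A. Memory variable

Let $\nu=1/K$. In the time $Kt$, the set $x_1=\dots=x_n$ is a normally attracting manifold of equilibria at $\nu=0$. We apply Fenichel's theorem [14] with $\varepsilon$ and $a$ as regular parameters. On any compact domain and for small $\nu$, it gives an invariant manifold $\mathbf x=x\mathbf 1+\nu\mathbf p$ with $\langle\mathbf p\rangle=0$. A neighborhood of this manifold is foliated by stable fibers, along which orbits converge to it. Both the manifold and the foliation have any prescribed finite smoothness, also in the parameters.

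Invariance gives $\mathbf p=-L^+\mathbf y+\nu\mathbf p_1(x,\mathbf y)+O(\nu^2)$. Writing $\mathbf y=\beta y+\nu\mathbf q$, we obtain

$$
\dot y=\varepsilon[x-\gamma y+\nu\langle\beta\mathbf p\rangle],\qquad 
\dot{\mathbf q}=\varepsilon[\beta(\mathbf p-\langle\beta\mathbf p\rangle)-\gamma\mathbf q].
$$

Now put $z=-\langle\phi\mathbf q\rangle/\Theta$ and $w=\mathbf q+\beta(\phi-m)z$. Then $\langle w\rangle=\langle\phi w\rangle=0$, so $w$ has $n-2$ independent components, and

$$
\begin{aligned}
\dot x&=f(x)-y+\nu^2Q_1(x,y)+O(\nu^3),\\
\dot y&=\varepsilon\,[x-(\gamma+m\nu)y+\nu^2\Theta z+\nu^2Q_2(x,y)+O(\nu^3)],\\
\dot z&=\varepsilon\,[y-\gamma z+O(\nu)],\qquad \dot w=\varepsilon\,[-\gamma w+O(\nu)].
\end{aligned}\tag{5}
$$

The functions $Q_{1,2}$ and the remainders are smooth, and $Q_{1,2}$ do not depend on $z$ or $w$.

The network thus acts as a single unit with a memory $z$ of its past loops. It suffices to study Eq. (5). Along a fiber, $x$ varies by $O(\nu)$, and the projection along fibers is a submersion, so it pulls null sets back to null sets.

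### B. Limit map

Let $u$ measure the distance from the repelling slow manifold at the start of a loop. The height of the loop then depends on $\ln u$, as the period does in separatrix maps [17]. The height changes the memory, and the memory sets the next distance. The following theorem, proved in Appendices A and B, makes this precise.

**Theorem 1.** *There is a coupling strength*

$$
K_c=\frac{\varepsilon\,\langle\beta L^+\beta\rangle}{2(a_0-a)}\,[1+o(1)] \tag{6}
$$

*such that the following holds for small $\varepsilon$ and bounded*

$$
\mu:=\frac{(1-\rho)\,m}{4\sigma\Theta}\,(K_c-K). \tag{7}
$$

*The return map $P$ of Eq. (5) sends a compact piece $\mathcal T$ of the section $x=0$, $\dot x>0$ into its interior. There are coordinates $(u,\omega)\in\mathbb R\times\mathbb R^{n-1}$ on $\mathcal T$ with $|u|\le C/\varepsilon$ and $|\omega|\le\eta$, where $\eta$ is exponentially small in $1/\varepsilon$. Write $P(u,\omega)=(u',\omega')$.*

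*(i) Loops with $s>1/8$ are events, and loops with $s<0.09$ are not. A loop with $s\ge0.09$ ends with $u'\ge1/(C\varepsilon)$.*

*(ii) The loops with $s\le1/8$ are those with $u\ge u_{\min}(\omega)$, where $u_{\min}>0$ is exponentially small. For these loops, $I_+(s)=I_+(s_0)-\varepsilon\ln u+o(1)$ and*

$$
\partial_\omega u'=\tilde O(\eta),\qquad \partial_u\omega'=\tilde O(\eta)(1+1/u),\qquad \|\partial_\omega\omega'\|\le\rho+o(1). \tag{8}
$$

*(iii) On compact subsets of $u>0$, $u'$ converges in $C^1$ to*

$$
F_\mu(u)=\mu+\rho\,\ell(u),\qquad \ell(u)=u-1-\ln u. \tag{9}
$$

*(iv) For $u_{\min}\le u\le1/C$ we have $1/(Cu)\le-\partial_uu'\le C/u$. For $u\ge1$ we have $\partial_uu'=\rho+O(1/u)+o(1)$.*

## IV. Route to extreme events

The map $F_\mu$ has a quadratic minimum of value $\mu$ at $u=1$. At $\mu=0$, this value reaches the singularity $u=0$, which represents the repelling slow manifold. We call this collision the crisis. For $\mu<0$, the interval $\mathcal C=\{F_\mu\le0\}$ leads to an event. It is the counterpart of the channel of Refs. [3,4].

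Let $U\subset\mathbb R^{2n}$ be the union of the stable fibers over the forward orbits of the interior of $\mathcal T$. This set is open and forward invariant. Define

$$
\mu_{\rm PD}=\rho\Big[\frac{2}{1+\rho}-\ln\Big(1+\frac1\rho\Big)\Big]>0 .
$$

**Theorem 2.** *There is $\mu_1>0$, depending only on $\rho$, such that the following holds for each fixed $\mu\ne0$ and all sufficiently small $\varepsilon$.*

*(a) The network has a limit cycle of height $s_0+o(1)$. It is stable for $\mu>\mu_{\rm PD}$ and has a multiplier below $-1$ for $\mu<\mu_{\rm PD}$. For $\mu<\mu_1$, there is an event-free invariant set with positive topological entropy.*

*(b) For $\mu>0$, no orbit in $U$ has an event after its first loop.*

*(c) For $\mu<0$, Lebesgue-almost every orbit in $U$ has infinitely many events. The event-free invariant set is uniformly hyperbolic.*

*(d) On every orbit in $U$, successive events are separated by a time of at least $[1-o(1)]\,c^{-1}\ln(1/\varepsilon)$.*

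For comparison, a small oscillation lasts about $c^{-1}|\ln\rho|$. Its peak, $x_+(s_0)\approx\sqrt{s_0}$, can be made as small as we wish. The events are therefore large, rare, and recurrent. All estimates are locally uniform in the fixed data, so this happens on open sets of parameters.

### A. Bifurcation analysis

The function $u-F_\mu(u)$ increases from $-\infty$ to $\infty$. Hence $F_\mu$ has exactly one fixed point $u_1$, which increases with $\mu$. Its multiplier is $\rho(1-1/u_1)$ and equals $-1$ at $u_1=\rho/(1+\rho)$, that is, at $\mu=\mu_{\rm PD}$. By Eqs. (8) and (9), the fixed point and its stability type persist for $P$.

For $\mu\le0$ we have $u_1<1$. Let $u_2>1$ be its other preimage, and put $J=[u_1,u_2]$. Let $\psi_-$ and $\psi_+$ be the inverse branches of $F_\mu$ with values below and above 1. The first-return map to $J$ has the inverse branches

$$
\psi_{\pm,j}=\psi_\pm\circ\psi_-\circ\psi_+^{\,j},\qquad j=0,1,2,\dots, \tag{10}
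$$

with return time $j+2$. Their images, together with $\mathcal C$, tile $J$.

The intervals $J_\pm=\psi_{\pm,1}(J)$ are disjoint and lie in the interior of $J$. The map $F_\mu^3$ stretches each of them beyond both, and this persists for small $\mu>0$. By Theorem 1(iii), any path in $\mathcal T$ whose $u$ coordinate crosses $J_+$ or $J_-$ therefore has a subpath whose third image crosses both. Nested subpaths give event-free orbits with every itinerary. The entropy is thus at least $\tfrac13\ln2$ per loop, which proves (a).

Now let $\mu>0$. If a loop has $s\le1/8$, Theorem 1(iii) and (iv) give $u'\ge\mu/2$. Otherwise, (i) gives the same bound. By (ii), all later loops have height $s_0+o(1)$. This proves (b).

### B. Rareness and recurrence

After an event, $u\ge1/(C\varepsilon)$. For any $\delta>0$, Theorem 1(iv) gives a constant $M$ such that $u'\ge(\rho-\delta)u$ for $u\ge M$. At least $[1-o(1)]\ln(1/\varepsilon)/|\ln\rho|$ loops of height $s_0+o(1)$ therefore follow. Each lasts $[1+o(1)]\,|\ln\rho|/c$. This proves (d).

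For (c), we first show that $F_\mu$ expands a suitable metric. Put $u=t^2$. Using $-\ln t\le1/t-1$ for $t\ge1$ and $-2\ln t\le1/t-t$ for $t\le1$, we find $\ell(u)\le(u-1)^2/\sqrt u$. The decreasing function $g_0(u)=u^{-1/2}e^{-u/4}$ thus satisfies

$$
g_0(\rho\ell)\,|F_\mu'|\ \ge\ \frac{e^{-\ell/4}}{\sqrt{\rho\ell}}\,\frac{\rho|u-1|}{u}\ \ge\ \sqrt\rho\,e^{1/4}\,g_0(u). \tag{11}
$$

The factor $\sqrt\rho\,e^{1/4}$ exceeds 1 by Eq. (3).

Let $\mu<0$, and let $\mathcal S\subset\mathcal T$ be the compact set of points all of whose future loops have $s\le1/8$. On $\mathcal S$, both $u$ and $u'$ are positive. Hence $u$ stays away from 1, and $|\partial_uu'|\ge(1+1/u)/C$.

For a large constant $M$, define $g=g_0$ on $(0,M]$ and $g(u)=g_0(M)M^2/u^2$ for $u\ge M$. Then $g\ge g_0$, and $u^2g(u)$ does not increase for $u\ge6$. We claim that on $\mathcal S$

$$
g(u')\,|\partial_uu'|\ge\theta\,g(u)\qquad\text{for some fixed }\theta>1. \tag{12}
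$$

There are three cases.

1. For $u\ge M$, both $\partial_uu'$ and $u'/u$ are close to $\rho$ if $M$ is large. The ratio $g(u')|\partial_uu'|/g(u)$ is then at least $(u/u')^2\,\partial_uu'$, which is close to $1/\rho$.
2. For $u\le\delta$, Theorem 1(iv) gives $u'\le C\ln(1/u)$. The ratio is at least $u^{-1/2}/(C\ln^2u)$, which exceeds 2 for small $\delta$.
3. For $\delta\le u\le M$, we have $u'\le\rho\ell(u)$ because $\mu<0$. Equation (11) applies up to a factor $1+o(1)$.

Next consider the cones $|d\omega|\le g(u)|du|$. On $\mathcal S$ we have $\varepsilon^2/C\le g\le C(1+1/u)$. For a vector in the cone, Eq. (8) gives

$$
du'=[1+o(1)]\,\partial_uu'\,du,\qquad |d\omega'|\le[\rho+o(1)]\,|d\omega|+\tilde O(\eta)|du'| .
$$

By Eq. (12), the cones are strictly invariant and $g|du|$ expands in them. If the image of a vector lies outside the cone, then $(1+1/u)|du|\le C\varepsilon^{-2}|d\omega'|+C|d\omega|$. Equation (8) then gives $|d\omega'|\le[\rho+o(1)]|d\omega|$. This is the cone criterion for uniform hyperbolicity.

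It remains to show that $\mathcal S$ has measure zero, for which we use the classical distortion argument [18,19]. Fix $\varepsilon$. The cone estimates hold in a neighborhood of $\mathcal S$, where $P$ is $C^2$. Iterates of a segment $\omega=\text{const}$ that stay in this neighborhood therefore have bounded curvature and bounded distortion.

If $\mathcal S$ had positive measure, it would have a density point on such a segment. Choose subsegments centered there whose $k$th images have a fixed small length. They shrink to the point, so the fraction of the image outside $\mathcal S$ tends to zero. A limit of these images is a curve in $\mathcal S$ tangent to the cones. The length $\int g\,|du|$ of its iterates grows geometrically. But $u$ is monotone along each iterate, so this length is at most $\int_0^\infty g\,du<\infty$, a contradiction.

An orbit with finitely many events starts in $\bigcup_kP^{-k}\mathcal S$. This is a null set, since $P$ is a local diffeomorphism. This proves (c).

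### C. Channel size

The channel has width $|\mathcal C|\simeq\sqrt{8|\mu|/\rho}$ for small $|\mu|$. It determines how long a trajectory stays near the chaotic saddle.

**Theorem 3.** *Let $u$ be initially uniform on $J$, with $\omega=0$, and let $N$ be the number of loops before the first event. There is a constant $\Gamma>0$, depending only on $\rho$, such that for all $t\ge0$*

$$
\lim_{\mu\uparrow0}\ \lim_{\varepsilon\to0}\ \operatorname{Prob}\big(\sqrt{|\mu|}\,N>t\big)=e^{-\Gamma t}. \tag{13}
$$

The proof is in Appendix C. By Eq. (7), the escape rate grows like $(K-K_c)^{1/2}$. This is the exponent known for crises of one-dimensional maps with a quadratic extremum [20].

## V. Dependence on system size and topology

The constants $\rho$, $\sigma$, $\mu_{\rm PD}$, $\mu_1$, and $\Gamma$ depend only on $\gamma$ and $s_0$. In the limit, the network affects only the position of the route on the coupling axis, through $m$, and its width, through $\Theta/m$.

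Let $0<\lambda_2\le\dots\le\lambda_n$ be the nonzero eigenvalues of $L$, with orthonormal eigenvectors $\mathbf v_j$. Equation (6) says that, to leading order,

$$
K_c\ \propto\ m=\frac1n\sum_{j\ge2}\frac{(\beta\cdot\mathbf v_j)^2}{\lambda_j}, \tag{14}
$$

with the same factor for all networks. Related quadratic forms govern the synchronization of phase oscillators [21].

If $v=\langle(\beta-1)^2\rangle$ is the variance of the mismatch, then $v/\lambda_n\le m\le v/\lambda_2$. The upper bound is attained exactly when $\beta-1$ is an eigenvector for $\lambda_2$. In our regime, the threshold is therefore not a function of $\lambda_2$ alone, and mismatch does cause deviations from the $1/\lambda_2$ law, as suggested in Ref. [13].

If given values $\beta_i$ are assigned to the nodes in random order, the vector $\beta-1$ has covariance $\frac{nv}{n-1}$ times the projector orthogonal to $\mathbf 1$. The mean of $m$ is then $\frac{v}{n-1}\sum_{j\ge2}\lambda_j^{-1}$.

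For complete coupling and a symmetric mismatch, $m=v/n$ and $\Theta=v(1-v)/n^2$. System B of Ref. [4] has equidistant $\beta_i\in[0.6,1.4]$, so $v=\frac{4}{75}\frac{n+1}{n-1}$. For this profile and the normalized coupling $k=(n-1)K$, we obtain

$$
k_c\propto\frac{n+1}{n},\qquad k_c-k=\frac{4\sigma}{1-\rho}\,\frac{71n-79}{75n}\,\mu .
$$

Every interval of $\mu$ thus occupies a range of $k$ that grows with $n$ and saturates. This agrees qualitatively with the size dependence reported in Ref. [4].

## VI. Conclusions

We proved that mismatched FitzHugh–Nagumo units on any connected network pass from a stable small oscillation, through its flip instability and the appearance of a chaotic invariant set, to rare and recurrent events. The mechanism is a memory variable created by the mismatch, which acts on the distance from a canard. It leads to the same limit map for all networks, to an explicit threshold, and to an exponential waiting-time law.

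The results have three limitations. First, $K_c$ is exponentially large in $1/\varepsilon$, $a$ is exponentially close to $a_0$, and $c/\langle b\rangle<3/2$, whereas Ref. [4] uses moderate coupling and $c/\langle b\rangle=2$. Second, how small $\varepsilon$ must be may depend on the network. Third, we do not decide whether the attractor at a given $\mu$ is chaotic or periodic, and Eq. (13) concerns only the first event. The statistics of successive inter-event intervals remains open.

## Appendix A: Details of the half orbits

Let $\alpha=a/\varepsilon$ and $Z=(z,w)$ be bounded, and let $\nu$ be zero or exponentially small. Choose $s_1<s_0$ with $I_-(s_1)>I_+(s_0)$. Start Eq. (5) at $x=0$, $y=s$. The half orbit "$-$" runs forward in time until $x=0$ again, for $s\in[s_1,1/5]$. The half orbit "$+$" runs backward, for $s\in[s_1,1/7]$.

**1. Shape.** Let $\nu=0$ and $t_1=\varepsilon^{-1/4}$. For $|t|\le t_1$, we have $y=s+o(1)$, and $x$ approaches an $o(1)$ neighborhood of $x_\pm(s)$ exponentially fast. Since $f_0'V=x-\gamma f_0$, the deviation $\Delta=\dot x/\varepsilon-V(x)$ obeys

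$$
\dot\Delta=[f_0'(x)+O(\varepsilon)]\Delta+O(\varepsilon).
$$

In the direction of integration, $f_0'$ has the contracting sign, so $\Delta=O(\varepsilon)$ at $|t|=t_1$. From then on we use $x$ as the independent variable. As long as $|\Delta|\le V/2$, variation of constants gives

$$
|\Delta|\le C\varepsilon+C\int_{|x|}^\infty e^{-(\xi^2-x^2)/C\varepsilon}\,d\xi\le C\sqrt\varepsilon .
$$

Hence $\dot x=\varepsilon[V(x)+O(\sqrt\varepsilon)]$ up to the end point, where $y=-\varepsilon/2+O(\varepsilon^{3/2})$.

**2. Sensitivity.** For a solution of the variational equation, $E=\varepsilon\,\delta x^2+\delta y^2+|\delta Z|^2$ satisfies

$$
\dot E=2\varepsilon f_0'(x)\,\delta x^2+O(\varepsilon)E. \tag{A1}
$$

The first term has the contracting sign, and a half orbit lasts $O(1/\varepsilon)$. So $E$ grows by at most a constant factor between any two times. The same holds within a distance $\varepsilon^2$ of the half orbit, also for $\nu>0$. The half orbits therefore exist for $\nu>0$ and move by only $\tilde O(\nu)$.

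Derivatives with respect to the initial data, $\alpha$, and $\nu$ solve the same linear equation, forced by lower derivatives. By induction, those of any fixed order are $\tilde O(1)$. This carries over to the end points, because the final speed is about $\varepsilon/2$.

**3. Slow integrals.** For $\nu=0$, adjoin an equation $\dot\chi=\varepsilon[G(x,y)-\gamma'\chi]$, with $G$ smooth and $\gamma'\in\{0,\gamma\}$. By step 1, the final value of $\chi$ converges to its value on the singular half loop. We show that the derivative with respect to $s$ converges as well.

The variation starts with $\delta y=1$ and satisfies $|\delta y|\le C$ and $|\delta x|\le C|t|$. At $|t|=t_1$, therefore, $\delta y=1+o(1)$ and $\delta\chi=o(1)$. By Liouville's formula, $\dot x\,\delta y-\dot y\,\delta x=O(e^{-t_1/C})$ at that time. Up to terms smaller than any power of $\varepsilon$, which stay so by step 2, we thus have

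$$
(\delta x,\delta y)=\frac{1+o(1)}{\varepsilon(x_\pm-\gamma s)}\,(\dot x,\dot y).
$$

Subtracting this multiple of the full vector field does not change the end point. It leaves only $\delta\chi=-(G-\gamma'\chi)/(x_\pm-\gamma s)+o(1)$, which then evolves by $\delta\dot\chi=-\varepsilon\gamma'\delta\chi$. This is the derivative of the singular value.

Applying this to $z$ and to the elapsed time, and using step 2, we see that a loop of height $s\le1/7$ maps $Z$ to

$$
z'=r_\varepsilon(s)z+S_\varepsilon(s)+\tilde O(\nu),\qquad w'=r_\varepsilon(s)w+\tilde O(\nu). \tag{A2}
$$

The errors are bounded in $C^1$, and $r_\varepsilon\to r$, $S_\varepsilon\to S$ in $C^1$.

**4. Contraction.** Label a half orbit by $s$ and by the value $Z$ at its *end*, and call its final $y$ coordinate $Y_\pm(s,Z)$. Then $\partial_sY_\pm$ is the Jacobian determinant of the map from start to end, divided by that of its $Z$ block. By Liouville's formula, the former equals $(\dot x_{\rm start}/\dot x_{\rm end})\exp\int\operatorname{div}dt$. For $\nu=0$ this gives

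$$
\partial_sY_\pm=-\frac{s}{|Y_\pm|}\exp\int(f'-\varepsilon\gamma)\,dt .
$$

Step 3 with $G=f_0'$, together with step 2, now yields

$$
\partial_sY_\pm=-e^{-\mathcal I_\pm(s,Z)/\varepsilon},\qquad \mathcal I_\pm\to I_\pm\ \text{in }C^1,\qquad \partial_Z\mathcal I_\pm=\tilde O(\nu). \tag{A3}
$$

**5. Splitting.** Let $D(Z)=Y_-(1/7,Z)-Y_+(1/7,Z)$, and let both half orbits end at $t=0$. A perturbation $(G_1,G_2)$ of the planar vector field changes $D$, to first order, by the Melnikov integral

$$
\sum_\pm\frac1{\dot x(0)}\int e^{-\int_0^t(f'-\varepsilon\gamma)dt'}\,(\dot xG_2-\dot yG_1)\,dt ,
$$

taken over both half orbits in increasing time.

Put $x=\sqrt\varepsilon X$. By step 1, the exponential tends to $e^{-2X^2}$ and has a Gaussian upper bound. Also $y\simeq\varepsilon(X^2-\frac12)$ and $\dot y/\dot x\simeq2\sqrt\varepsilon X$. To leading order, the integral is therefore $d/\varepsilon$ times the mean of $G_2-2\sqrt\varepsilon XG_1$ over a centered Gaussian $X$ of variance $1/4$, where $d=\sqrt{2\pi\varepsilon}$.

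The parameter $\alpha$ contributes $G_1\simeq-\varepsilon^{3/2}X$, and $\nu$ contributes $G_2=-\varepsilon my$. In the Taylor expansion of $D$ in $\nu$, $Z$ first appears at second order, through $G_2=\varepsilon\nu^2\Theta z(t)$. Hence

$$
\partial_\alpha D\simeq\frac{d\varepsilon}2,\qquad \partial_\nu D\simeq\frac{d\varepsilon m}4,\qquad \partial_zD\simeq d\,\Theta\nu^2,\qquad \partial_wD=\tilde O(\nu^3), \tag{A4}
$$

where $\simeq$ means equality up to a factor $1+o(1)$.

For $\alpha=\nu=0$, step 1 gives $D=O(\varepsilon^{3/2})$. So for $\nu=0$, $D$ has a unique bounded zero $\alpha_0$. We define $a_0=\varepsilon\alpha_0$.

## Appendix B: Details of the return map

**1. Coordinates.** By Eqs. (4) and (A4), each $z_c\in[z_*/2,2z_*]$ determines one $K$ with $D(z_c,0)=0$. This $K$ has the asymptotic form (6), and

$$
\frac{dz_c}{dK}\simeq\frac{\varepsilon m}{4\Theta}. \tag{B1}
$$

Choose $\eta=e^{-c_0/\varepsilon}$ with $0<4c_0<\min\{I_-(s_1)-I_+(s_0),\,I_+(s_0)/2\}$. On the section $x=0$, define

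$$
h_\pm=y-Y_\pm(1/7,Z),\qquad h_*=\varepsilon\sigma d\,\Theta\nu^2,\qquad u=\frac{h_+}{h_*},\qquad \omega=\frac1\eta\Big(\frac{h_-}{h_*},w\Big).
$$

Let $\mathcal T=\{0\le z\le1/\gamma,\ |\omega|\le\eta\}$, where $|\omega|$ is the larger of the norms of the two components. Since $h_+=D(Z)+h_-$, Eq. (A4) shows that $(u,\omega)$ are coordinates, with

$$
\partial_uz\simeq\varepsilon\sigma,\qquad \partial_\omega Z=O(\eta),\qquad z=z_c+\varepsilon\sigma u\,[1+o(1)]+O(\eta^2). \tag{B2}
$$

**2. Trapping.** A point of $\mathcal T$ lies within $C\nu^2$ of the end of a "$+$" half orbit of height $1/7$. Follow both orbits forward until that half orbit reaches $y=\bar s:=(s_0+s_1)/2$. By Eq. (A1), their distance stays below

$$
\exp\{[I_+(\bar s)-I_+(s_0)+o(1)]/\varepsilon\},
$$

which is exponentially small.

From there, $\dot y\ge\varepsilon/C$ until $x\le2\gamma y$ or $y\ge1/6$. For $x\ge0$ we have $f_0\le\min\{x/4,\,4/27\}$, so in either case $\dot x\le-1/C$ until $x=0$. Meanwhile $y$ changes by $O(\varepsilon)$. The loop thus has a height $s\in[s_1,1/5]$ and ends with a "$-$" half orbit.

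By Eq. (A3), the new value of $h_-/h_*$ is $O(\eta^4)$, as are its first derivatives in $s$ and $Z$. The variable $w$ contracts up to $O(\nu)$. Since $-C\varepsilon\le y\le1/5$ on the loop,

$$
S_-(s)-o(1)\le z'<1/\gamma. \tag{B3}
$$

Hence $P$ maps $\mathcal T$ into its interior.

**3. Derivatives.** By Eq. (A3), a loop has height $s\le1/8$ exactly when

$$
h_+=H(s,Z):=\int_s^{1/7}e^{-\mathcal I_+(s',Z)/\varepsilon}\,ds'
$$

for such an $s$. Laplace's method gives $H\simeq\varepsilon V(x_+(s))\,e^{-\mathcal I_+(s,Z)/\varepsilon}$, and $\partial_Z\ln H=\tilde O(\nu)$. Solving for $s$ gives the description of the heights in Theorem 1(ii), and

$$
\partial_us=-\frac{\varepsilon\,[V(x_+(s))+o(1)]}{u}+\tilde O(\nu),\qquad \partial_\omega s=\tilde O(\nu\eta).
$$

We insert this and Eqs. (A2), (A4), and (B2) into $u'=[D(Z')+h_-']/h_*$ and into the definition of $\omega'$. Using $|w|\le\eta^2$ and $s\ge s_0-o(1)$, we obtain Eq. (8) and

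$$
\partial_uu'=r(s)-\frac{B(s,z)\,V(x_+(s))}{\sigma u}+o(1)\Big(1+\frac1u\Big). \tag{B4}
$$

**4. Position of the crisis.** At $(u,\omega)=(1,0)$, we have $s=s_0+o(1)$ and $z=z_c+\varepsilon\sigma+o(\varepsilon)$. Therefore

$$
\varepsilon\sigma u'=[1+o(1)](z'-z_c)+O(\eta^2),\qquad z'-z_c=(1-\rho)(z_*-z_c)+o(1).
$$

By continuity, $u'=0$ for some $z_c=z_*+o(1)$. We call the corresponding coupling $K_c$.

A bounded change of $K$ shifts $z_c$ by the amount $\delta z_c=O(\varepsilon)$ given by Eq. (B1). It shifts $s$ by $\tilde O(\nu)$, and hence $z'$ by $\rho\,\delta z_c+o(\varepsilon)$. Thus

$$
u'(1,0)=-\frac{(1-\rho)\,\delta z_c}{\varepsilon\sigma}+o(1)=\mu+o(1).
$$

On compact subsets of $u>0$, Eq. (B4) tends to $\rho(1-1/u)$, which proves (iii). Statement (iv) also follows from Eq. (B4). For $u\le1$, we have $z=z_*+o(1)$ and $s\ge s_0-o(1)$, so $B$ is bounded below by a positive constant. For $u\ge1$, we have $s=s_0+o(1)$.

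It remains to prove (i). If $s>1/8$, the backward orbit from the downward crossing passes $x=0.45$, because $f_0(0.45)<1/8$. If $s<0.09$, then $x<0.39$ on the whole loop, because $f_0(0.39)>0.09$. If $s\ge0.09$, Eqs. (3) and (B3) give $z'\ge z_*+1/C$, so $u'\ge1/(C\varepsilon)$ by Eq. (B2). ∎

## Appendix C: Details of the waiting time

For fixed $\mu$ and $t$, the event in Eq. (13) involves finitely many iterates. Only finitely many initial values are mapped exactly to $0$ in that time. By Theorem 1, the inner limit is therefore the corresponding probability for $F_\mu$. We compute it by spectral perturbation, in the spirit of Ref. [22].

Identify the intervals $J$ for different $\mu$ affinely. For small $\mu\le0$ and $\kappa\ge0$, define

$$
\mathcal L\varphi=\sum_{\pm,j}e^{-\kappa(j+2)}\,|\psi_{\pm,j}'|\ \varphi\circ\psi_{\pm,j}.
$$

Write $\mathcal L_0$ for the case $\mu=\kappa=0$.

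**1. Branches.** On $J$ we have $\psi_+^j\ge u_1\rho^{-j}$, so $\xi=\psi_-\circ\psi_+^j\le e^{-u_1\rho^{-j}}$. The first two derivatives of $\xi$ are at most $C^{j+1}\xi$. At the point $\xi$, we have $|\psi_\pm'|\le C\xi^{-1/2}$ and $|\psi_\pm''|\le C\xi^{-3/2}$. Hence, uniformly in $\mu$,

$$
|\psi_{\pm,j}'|+|\psi_{\pm,j}''|\le C^{j+1}e^{-u_1\rho^{-j}/2}. \tag{C1}
$$

Each branch depends continuously on $\mu$. So $\mathcal L\to\mathcal L_0$ as operators from $C^1$ to $C^0$ when $\mu,\kappa\to0$. By Eq. (11), all $k$-fold compositions $\psi$ of branches satisfy $|\psi'|\le C\theta^{-k}$ for some $\theta>1$.

**2. Uniform bounds.** Differentiating $\mathcal L^k\varphi$ gives terms $\psi'^2\,\varphi'\circ\psi$ and $\psi''\,\varphi\circ\psi$. In $L^1$, the former contribute at most $C\theta^{-k}\|\varphi'\|_1$. Among the latter, finitely many contribute $C_k\|\varphi\|_1$. By Eq. (C1), the rest contribute an arbitrarily small multiple of $\|\varphi\|_\infty\le C\|\varphi\|_1+\|\varphi'\|_1$.

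For a fixed large $k$, therefore, $\|(\mathcal L^k\varphi)'\|_1\le\frac12\|\varphi'\|_1+C\|\varphi\|_1$. Since $\mathcal L$ does not increase the $L^1$ norm, $\sup_k\|\mathcal L^k1\|_\infty\le C$. The same differentiation in the maximum norm now gives, after iteration and with a smaller $\theta>1$,

$$
\|\mathcal L^k\varphi\|_{C^0}\le C\|\varphi\|_{C^0},\qquad 
\|\mathcal L^k\varphi\|_{C^1}\le C\theta^{-k}\|\varphi\|_{C^1}+C\|\varphi\|_{C^0}. \tag{C2}
$$

**3. Spectrum.** By Eq. (C2), $\mathcal L_0$ is quasicompact. It is also positive and preserves integrals. If $\varphi$ is an eigenfunction with an eigenvalue of modulus 1, then $|\varphi|=\mathcal L_0|\varphi|$. Hence $\varphi$ has the same phase at all $k$th preimages of a point. These become dense, because every branch is onto. So 1 is a simple eigenvalue and the only one on the unit circle. Its eigenfunction $\varphi_0$, normalized to integral 1, is strictly positive.

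We now use the theorem of Keller and Liverani [23]. Given Eq. (C2), convergence from $C^1$ to $C^0$, and this spectral gap, it states the following. The operator $\mathcal L$ has a simple eigenvalue $\Lambda\to1$. The spectral projection converges from $C^1$ to $C^0$. The rest of the spectrum stays inside a smaller circle, with a uniformly bounded resolvent outside that circle.

**4. Limit law.** Let $\bar\tau$ be the mean return time to $J$ under $\varphi_0$, which is finite by Eq. (C1). Integrating the eigenvalue equation over $J$ gives

$$
1-\Lambda\simeq|\mathcal C|\,\varphi_0(1)+\kappa\bar\tau .
$$

For the uniform initial density $\varphi$, summing over the number of returns before $\mathcal C$ is hit gives

$$
\mathbb E\,e^{-\kappa N}=e^{-\kappa}\int_{\mathcal C}(1-\mathcal L)^{-1}\varphi\ \simeq\ \frac{|\mathcal C|\,\varphi_0(1)}{|\mathcal C|\,\varphi_0(1)+\kappa\bar\tau}.
$$

With $\kappa=\kappa_0\sqrt{|\mu|}$, this tends to $\Gamma/(\Gamma+\kappa_0)$, where $\Gamma=\sqrt{8/\rho}\;\varphi_0(1)/\bar\tau$. This is the Laplace transform of the exponential distribution with rate $\Gamma$, which proves Eq. (13). ∎
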